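# Exponential Quantum Acceleration of Fourier-Discretised Homogenisation

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu, Ortiz and Cirak showed that the Fourier discretisation of a representative volume element (RVE) problem can be treated by quantum circuits of size polylogarithmic in the grid resolution $N$. This is exponentially less than the cost of a Fast Fourier Transform solver, but it leaves open whether another classical method could do as well. We prove that in three dimensions none can. On an $N\times N\times N$ grid with material contrast $\kappa$, a quantum computer estimates the effective modulus to relative error $\epsilon$ with $\kappa\epsilon^{-1}\operatorname{polylog}(N\kappa/\epsilon)$ gates and queries, measurement included. For every $\delta>0$, any classical randomised algorithm must read at least $N^{1-\delta}$ voxels, even for two isotropic phases, polylogarithmic contrast and an error of 25%. If the microstructure is specified by a Boolean circuit, the problem is BQP-complete. The proof builds a microstructure whose static equilibrium executes a given quantum circuit. The results concern the discrete problem, and the hard microstructures have features at the voxel scale.

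## 1. Introduction

### 1.1. Why a lower bound?

A concurrent multiscale calculation solves an RVE problem at every macroscopic quadrature point, and these solves account for most of its cost. With $N$ grid points per edge in $d$ dimensions, one iteration of the Fast Fourier Transform (FFT) scheme of Moulinec and Suquet [2] takes $O(N^d\log N)$ operations. Liu, Ortiz and Cirak [1] rebuilt this scheme around the Quantum Fourier Transform (QFT). They obtained circuits with $O((\log N)^c)$ gates and concluded that the RVE problem admits an exponential acceleration.

Two steps separate this conclusion from a theorem. First, the gate count refers to a single run, whose output is useful only when certain flag qubits take prescribed values. Second, the comparison is with a solver that produces the entire field. The macroscopic problem needs only a few averages, and a classical method that estimates an average need not visit every voxel. Establishing the acceleration therefore requires a lower bound for all classical algorithms.

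### 1.2. A microstructure as a computer

The Fourier discretisation differentiates by multiplying by a wave number in $[-\pi,\pi)$. This symbol jumps at the Nyquist frequency. As a result, the derivative of an alternating pattern $(-1)^x\psi(x)$ contains the Hilbert transform of its envelope $\psi$.

A stiff row of voxels, interrupted by pairs of adjacent soft voxels, turns this effect into a linear constraint between slowly varying potentials. Rows and columns supply two independent Hilbert transforms, each of which can read the leading binary digit of a wave number. The two in-plane wave numbers can thus serve as two stacks of qubits, and two stacks suffice to run any quantum circuit.

### 1.3. Related work

The closest works are [1] and its extension by Wang, Ortiz and Cirak [3] to two dimensions and to many simultaneous RVEs. An earlier QFT-based scheme is due to Givois, Kabel and Gauger [4]. For finite elements, Deiml and Peterseim [5] gave a preconditioned quantum solver, which was applied to numerical homogenisation in [6]; see also [7]. On the classical side, low-rank tensor formats reduce the cost of FFT-based homogenisation for compressible microstructures [8, 9]. To our knowledge, none of these works excludes a classical algorithm of polylogarithmic cost.

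The inversion of general sparse matrices is BQP-complete [10], but this does not cover a scalar equation on a three-dimensional grid. In fixed dimension, the known analyses of smooth elliptic problems give polynomial speed-ups [11, 12], and geometrically local dynamics over polynomial times can be simulated classically [13].

Several ideas in our construction have precedents. Camar-Eddine and Seppecher [14] synthesised prescribed quadratic energies from high-contrast elastic composites, and Kyng and Zhang [15] reduced general linear systems to trusses. Our primal and dual trial fields play the role of span-program witnesses [16]. Bourgain [17] used the Hilbert transform to read the sign of the largest of several separated frequencies. La Cour and Ott [18] encoded qubits in octave-spaced frequencies, and quantum multi-stack machines were studied by Qiu [19].

### 1.4. Our contribution

We treat the discrete problem of [1] for a scalar field, with the same convention for the wave numbers. Theorem 6 supplies the complete quantum cost in any fixed dimension, by combining standard tools.

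The main result is Theorem 7. In three dimensions, at contrast polylogarithmic in $N$, the problem is BQP-complete and requires $N^{1-\delta}$ classical queries. The query bound is unconditional. Hence the gap between $(\log N)^c$ and a power of $N$, observed in [1] for one classical solver, holds against every classical algorithm.

## 2. Essentials of quantum complexity

### 2.1. Notation and definitions

Throughout, $N=2^n$ and $\mathbb Z_N=\mathbb Z/N\mathbb Z$. For complex fields on a grid, $\langle f,g\rangle$ is the grid average of $f^*\cdot g$, and $\|\cdot\|$ is the associated norm. Tuples of fields carry the root-sum-square norm. We write $\mathbf e_\nu$ for the coordinate vectors, $\delta_u$ for the unit impulse at $u$, and $1_S$ for an indicator function.

A *signal* is a function $\psi:\mathbb Z_N^2\to\mathbb C$. Its *roughness* is
$$[\psi]=\big(\|\partial_1\psi\|^2+\|\partial_2\psi\|^2\big)^{1/2},\qquad \partial_\nu\psi(x)=\psi(x+\mathbf e_\nu)-\psi(x).$$

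### 2.2. Quantum algorithm complexity

A *query* returns the modulus of one voxel as a word of polylogarithmic length. A quantum query is the reversible version of the same operation. BQP denotes the class of promise problems decidable by a quantum computer in polynomial time with bounded error. We use three published results.

**(R1) Singular value transformation** [20, Cor. 18]. Let $B$ be a block of a unitary. Let $p$ be a real even polynomial of degree $2l$ with $|p|\le1$ on $[-1,1]$. Then $p(\sqrt{BB^\dagger})$ is a block of a circuit that uses the unitary and its inverse $O(l)$ times. The circuit's angles can be computed classically in polynomial time [21].

**(R2) Amplitude estimation** [22, Thm. 12]. The norm of a flagged component of a circuit's output can be estimated to additive error $\epsilon'$, with probability at least $8/\pi^2$, from $O(1/\epsilon')$ uses of the circuit and its inverse.

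**(R3) Forrelation** [23], [24, Cor. 1.4]. Fix $k\ge2$ and let $M=2^m$. Given $z_1,\dots,z_k\in\{\pm1\}^M$, let $\mathsf W$ be the Hadamard transform on $m$ qubits and put
$$\Phi=\langle0|\mathsf W\operatorname{diag}(z_k)\mathsf W\cdots\operatorname{diag}(z_1)\mathsf W|0\rangle .$$
Distinguishing $\Phi\ge2^{-5k}$ from $|\Phi|\le2^{-5k}/2$ with error probability at most $1/3$ requires $\Omega\big((M/\log M)^{1-1/k}\big)$ classical randomised queries to the signs.

## 3. Model problem: Computational homogenisation

### 3.1. Problem formulation

The grid is $\mathbb Z_N^d$, with unit spacing. As in [1, 3], wave numbers are taken in $(2\pi/N)\{-N/2,\dots,N/2-1\}$. The gradient $D=(D_1,\dots,D_d)$ multiplies $\mathrm e^{i\xi\cdot x}$ by $i\xi$. The orthogonal projector $\Gamma$ onto gradients has symbol $\xi\xi^{\mathsf T}/|\xi|^2$ for $\xi\ne0$, and $0$ for $\xi=0$.

Let $\mu:\mathbb Z_N^d\to[1,\kappa]$ be the modulus, with $\kappa\ge2$, and let $\bar\gamma$ be a real unit vector. A strain field is *admissible* if it has the form $\bar\gamma+Dv$. The effective modulus is
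$$\bar\mu=\min_{\gamma\text{ admissible}}\|\sqrt\mu\,\gamma\|^2\in[1,\kappa].\tag{1}$$
The minimiser $\gamma^\star$ satisfies $\Gamma(\mu\gamma^\star)=0$, so it is the fixed point of the Moulinec–Suquet iteration. Moreover, $\bar\mu=\langle\bar\gamma,\mu\gamma^\star\rangle$ is the average stress in the loading direction.

A *two-phase* microstructure has $\mu=\kappa$ on a stiff set $X$ and $\mu=1$ elsewhere.

**Lemma 1.** *For a two-phase microstructure, any admissible $\gamma$ and any vector field $\sigma$,*
$$\sqrt{\bar\mu}\le\|\gamma\|+\sqrt\kappa\,\|1_X\gamma\|,\tag{2}$$
$$|\langle\gamma,\sigma\rangle|\le\sqrt{\bar\mu}\,\Big(\kappa^{-1/2}\|\sigma\|+\|1_{X^c}\sigma\|+(1+\|\gamma\|)\|\Gamma\sigma\|\Big).\tag{3}$$

*Proof.* The first bound follows from (1). For the second, $\gamma-\gamma^\star$ is a gradient, so
$$\langle\gamma,\sigma\rangle=\langle\gamma^\star,\sigma\rangle+\langle\gamma-\gamma^\star,\Gamma\sigma\rangle.$$
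Now use $|\langle\gamma^\star,\sigma\rangle|\le\sqrt{\bar\mu}\,\|\mu^{-1/2}\sigma\|$, $\|\gamma^\star\|\le\sqrt{\bar\mu}$ and $\bar\mu\ge1$. ∎

### 3.2. Fourier representation of modulated fields

From here until the end of Section 4, $d=3$ and $\bar\gamma=\mathbf e_3$. Let $P\le N$ be a power of two exceeding a sufficiently large absolute constant. We call $\mathbb Z_P^3$ the *cell* and identify functions on it with $P$-periodic fields. **We write $\alpha\lesssim\beta$ if $\alpha\le P^{c}\beta$ for an absolute constant $c$.**

On $\mathbb Z_P$, let $D^\pm$ multiply $\mathrm e^{i\omega x}$ by $i\omega$ when $|\omega|<\pi$, and multiply $(-1)^x$ by $\mp i\pi$. Both operators are skew-adjoint. For $f$ on $\mathbb Z_P$ and a grid wave number $|k|<\pi/P$,
$$D(f\mathrm e^{ikx})=\mathrm e^{ikx}(D^\pm f+ikf),\tag{4}$$
with the upper sign for $k\ge0$ and the lower sign for $k<0$. Only the alternating harmonic needs checking. Its shifted wave number is represented by $-\pi+k$ in the first case and by $\pi+k$ in the second.

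For a pair of signs $\varsigma=(\varsigma_1,\varsigma_2)$, let $\Pi_\varsigma$ project a signal onto wave numbers with these signs, counting zero as positive. Define the cell gradient and the Hilbert transforms by
$$D^\varsigma=(D_1^{\varsigma_1},D_2^{\varsigma_2},D_3^+),\qquad H_\nu=\sum_\varsigma i\varsigma_\nu\Pi_\varsigma\quad(\nu=1,2).$$
Thus $H_\nu^2=-I$ and $H_\nu^\dagger=-H_\nu$.

A signal is *slow* if its wave numbers satisfy $|k_1|,|k_2|<\pi/P$. Let $L$ be the projector onto slow signals. Since $|\mathrm e^{ik}-1|\ge2|k|/\pi$ for $|k|\le\pi$,
$$\|D_\nu\psi\|\le2[\psi],\qquad\|\psi-L\psi\|\le P[\psi].\tag{5}$$

Suppose that for each $\varsigma$ we have a cell field $V^\varsigma[p]$ depending linearly on a vector $p$. For a tuple $\psi$ of slow signals, define
$$V\{\psi\}(x)=\sum_\varsigma V^\varsigma\big[(\Pi_\varsigma\psi)(x_1,x_2)\big](x\bmod P).$$
If $\max|V^\varsigma[p]|\lesssim|p|$, then $\|V\{\psi\}\|\lesssim\|\psi\|$. By (4),
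$$D_\nu\big(V\{\psi\}\big)=(D_\nu^\varsigma V^\varsigma)\{\psi\}+V\{D_\nu\psi\},\qquad\text{where }D_3\psi=0.\tag{6}$$

## 4. Encoding computations in microstructure

We proceed from voxels to quantum circuits. Lines of stiff voxels realise networks of linear constraints. Networks execute programs acting on signals, and such programs simulate quantum circuits.

### 4.1. Lines and cuts

A soft voxel on a stiff line is called a *cut*. The potential along a line with cuts is described by
$$K(x)=\frac1\pi\sum_{l=1}^{P/2-1}\frac{\sin(2\pi lx/P)}{l},\qquad K^\pm(x)=K(x)\pm\frac{i(-1)^x}{\pi P}.$$
Termwise differentiation gives
$$D^\pm K^\pm=\delta_0-1/P.\tag{7}$$
For fixed $x$, $K(x)$ is a Riemann sum that tends to $\operatorname{Si}(\pi x)/\pi$ as $P\to\infty$, where $\operatorname{Si}$ is the sine integral. Put
$$R=K(7)-K(6)+K(1)-K(2),\qquad R_0=3K(4)-K(12).$$
Both have positive limits. For $R$, this is because $\sin t/t$ is positive on $(6\pi,7\pi)$ and negative on $(\pi,2\pi)$. For $R_0$, it follows from $1.4<\operatorname{Si}<1.9$ on $[\pi,\infty)$. Hence
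$$\lambda=\frac4{\pi PR}$$
is of order $1/P$ and lies in $(0,1)$.

Define two profiles by
$$F^\pm=\frac{K^\pm(\cdot-1)-K^\pm(\cdot-2)}R+\text{const},\qquad F_0=\frac{K(\cdot-4)-K(\cdot+4)}{R_0}+\text{const},$$
with constants chosen so that both vanish at $0$. Using (7) and the oddness of $K$, we obtain
$$D^\pm F^\pm=\frac{\delta_1-\delta_2}R,\qquad F^\pm(3)=\pm i\lambda,\qquad F^\pm(8)=1,\tag{8}$$
$$D^\pm F_0=\frac{\delta_4-\delta_{-4}}{R_0},\qquad F_0(8)=1.\tag{9}$$
The value $\pm i\lambda$ in (8) is the source of the Hilbert transform.

The spectral derivative is nonlocal, so different lines could interfere. The next lemma removes this interference exactly. Call $\mathcal T=\{x\in\mathbb Z_P:x\equiv0\text{ or }3\bmod 8\}$ the set of *tracks*. A *line* in direction $\nu$ consists of the cell points whose other two coordinates are fixed tracks. Distinct lines can meet only in $\mathcal T^3$.

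We use the following variant of the Fejér kernel:
$$h(x)=\left[\frac{\sin(\pi x/8)}{(P/8)\sin(\pi x/P)}\right]^2\left[\frac{\cos(\pi x/4)-\cos(3\pi/4)}{1-\cos(3\pi/4)}\right]^2 .$$
Its wave numbers are below $3\pi/4$ in modulus, so $D^\pm h$ equals the ordinary derivative $h'$. It satisfies $0\le h\le1$, $h(0)=1$ and $h'(0)=0$. It has double zeros at all other points congruent to $0$ or $\pm3$ modulo $8$, and therefore at all nonzero differences of tracks.

**Lemma 2.** *Fix $\varsigma$. Let each line $\ell$ of a family carry a profile $f_\ell$ whose derivative $D^\varsigma f_\ell$ along the line vanishes on $\mathcal T$. Suppose that the profiles agree where lines meet. Then there is a cell field $V$, linear in the profiles, with $\max|V|\lesssim\max|f_\ell|$, such that*
$$D^\varsigma V=(D^\varsigma f_\ell)\,\mathbf e_\nu\quad\text{on each line $\ell$ of direction }\nu.$$

*Proof.* For $y\in\mathcal T^3$, let $f(y)$ be the common value of the profiles at $y$, or zero if no line passes through $y$. Put
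$$\varphi_\ell=f_\ell-\sum_{u\in\mathcal T}f_\ell(u)\,h(\cdot-u).$$
Both $\varphi_\ell$ and $D^\varsigma\varphi_\ell$ vanish on $\mathcal T$. Writing $\nu(\ell)$ for the direction of $\ell$ and $\ell_{\nu'}$ for its fixed coordinates, set
$$V(x)=\sum_{y\in\mathcal T^3}f(y)\prod_{\nu'}h(x_{\nu'}-y_{\nu'})+\sum_\ell\varphi_\ell(x_{\nu(\ell)})\prod_{\nu'\ne\nu(\ell)}h(x_{\nu'}-\ell_{\nu'}).$$
On a line $\ell$, the term of any non-parallel line $\ell'$ vanishes together with its gradient, because $\varphi_{\ell'}$ is evaluated at a track. The remaining terms add up to $f_\ell$ on $\ell$. Their transverse derivatives contain $h'$ evaluated at a difference of tracks, and so vanish. ∎

### 4.2. Encoding of networks

A *network* has nodes $0,\dots,W$ and elements $1,\dots,E$. Node $a$ carries a signal $\psi_a$, its *potential*, with $\psi_0=0$. Each element contributes one row to a linear system $A\psi=g$ for $\psi_1,\dots,\psi_W$. With $Z_\nu=\lambda H_\nu$, the elements are as follows.

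| Element | Row of $A\psi$ | Entry of $g$ |
|---|---|---|
| One battery, joining nodes $0$ and $1$ | $\psi_1$ | $1$ |
| Switch $(a,b;S)$, with $a\ne b$ and $S\subseteq\mathbb Z_N^2$ | $1_S(\psi_b-\psi_a)$ | $0$ |
| Coupler $(a,b,c;\nu)$, with $\nu\in\{1,2\}$ | $\psi_b-(I-Z_\nu)\psi_a-Z_\nu\psi_c$ | $0$ |

A *current* is a tuple $j$ of signals, one per element, whose entry for each switch is supported in the corresponding set $S$.

Assume that $W+E\le P/32$. We lay out the following lines in the cell, calling direction $3$ vertical.

1. Node $a$ has two *buses*, $(\cdot,0,8a)$ and $(0,\cdot,8a)$. They cross at $o_a=(0,0,8a)$. We call $8a$ the height of the node.
2. A coupler $e$ with $\nu=1$ has the line $(\cdot,16e,8(W+e))$, cut at $x_1=16e+1$ and $16e+2$. Its *contacts* for $a,b,c$ lie at $x_1=16e,\ 16e+3,\ 16e+8$. A vertical *post*, cut at $x_3=-4$, passes through each contact. A *feeder* in direction $2$ crosses the post at the height of the corresponding node. For $\nu=2$, directions $1$ and $2$ are exchanged.
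3. A switch or battery $e$ has the line $(16e,16e,\cdot)$, with contacts at the heights of its two nodes. A feeder in direction $2$ passes through each contact. A switch is cut at $x_3=-4$ and the battery at $x_3=4$.

The stiff set $X$ is the periodic repetition of these lines without their cuts. The only exception is that the line of a switch is included only in those columns $(x_1,x_2)$ that belong to its set $S$.

The buses, feeders and posts of a node form its *conductor*. It is connected, because each feeder crosses a bus. The in-plane coordinates $16e,\dots,16e+8$ are used only by element $e$, and each height holding horizontal lines belongs to one node or one coupler. Hence different conductors are disjoint, and the line of an element meets other lines only at its contacts. Cuts are off the tracks, so each lies on a single line.

**Proposition 3.** *For this microstructure, all potentials $\psi$ and all currents $j$,*
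$$\sqrt{\bar\mu}\lesssim1+\|\psi\|+\sqrt\kappa\,\big(\|A\psi-g\|+[\psi]\big),\tag{10}$$
$$|\langle g,j\rangle|\lesssim\sqrt{\bar\mu}\,\big(\kappa^{-1/2}\|j\|+\|A^\dagger j\|+[j]\big).\tag{11}$$

*Proof.* The field
$$\gamma^0=P\,1_{\{x_3\equiv-4\bmod P\}}\,\mathbf e_3$$
is admissible, since it depends only on $x_3$ and has mean $\mathbf e_3$. The only stiff voxels in its support lie on the battery.

*Upper bound.* By (5) and $\|A\|\lesssim1$, we may replace $\psi$ by $L\psi$. Fix $\varsigma$ and numbers $p_1,\dots,p_W,p_*$, and let $p_0=0$. Give the conductor of node $a$ the constant profile $p_a$. Give the elements the profiles
$$\begin{aligned}
\text{coupler:}&\quad p_a+(p_c-p_a)F^{\varsigma_\nu}(\cdot-16e)+\big(p_b-p_a-i\varsigma_\nu\lambda(p_c-p_a)\big)h(\cdot-16e-3),\\
\text{switch:}&\quad p_a+(p_b-p_a)\,h(\cdot-8b),\\
\text{battery:}&\quad p_*F_0+(p_1-p_*)\,h(\cdot-8).
\end{aligned}$$
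By (8) and (9), these profiles agree with the conductors at the contacts, and their derivatives vanish on $\mathcal T$. Let $V^\varsigma[p]$ be the field from Lemma 2. Insert the constant signal $1$ for $p_*$ and set
$$\gamma=\gamma^0+PR_0\,D\big(V\{\psi,1\}\big).$$
This field is admissible, and $\|\gamma\|\lesssim1+\|\psi\|$.

Now evaluate $\gamma$ on $X$ using (6). The terms that contain derivatives of $\psi$ have norm $\lesssim[\psi]$. The remaining terms behave as follows:

- They vanish on the conductors.
- The derivative of $F^\pm$ is supported on cuts.
- The derivative of $F_0$ cancels $\gamma^0$ at $x_3=-4$, and its other impulse lies on the cut of the battery.

What is left on the line of element $e$ is $PR_0(A\psi-g)_e$ times a translate of $h'$. Thus $\|1_X\gamma\|\lesssim\|A\psi-g\|+[\psi]$, and (2) gives (10).

*Lower bound.* Let $\rho$ be a source on a line in direction $\nu$, with zero sum. By (7), $\tau=K^\pm*\rho+\text{const}$ solves $D^\pm\tau=\rho$, where $*$ denotes cyclic convolution by summation. The flux $\tau\mathbf e_\nu$, extended by zero off the line, has divergence $\rho$ on the line and zero elsewhere. We choose the constant so that $\tau$ vanishes at the first cut of the line, if there is one, and take it to be zero otherwise.

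Fix $\varsigma$ and numbers $q_1,\dots,q_E$. On a switch place the source $q_e(\delta_{8b}-\delta_{8a})$, and on the battery place $q_e(\delta_8-\delta_0)$. On a coupler, with $z=i\varsigma_\nu\lambda$, place
$$\rho=q_e\big(\delta_{16e+3}-(1-z^*)\delta_{16e}-z^*\delta_{16e+8}\big).$$
Skew-adjointness gives $\sum(D^\pm F)^*\tau=-\sum F^*\rho$ for any profile $F$. For a coupler, take $F=F^{\varsigma_\nu}(\cdot-16e)$. The right side vanishes by (8), so $\tau$ vanishes at *both* cuts. For the battery, $F=F_0$ gives $\tau(-4)=R_0q_e$.

Next, transport each source from its contact to the point $o_a$ of the corresponding node. This uses at most three lines of the conductor, each carrying a pair of opposite sources. Finally, add constant fluxes along the two buses of node $0$, so that both horizontal components have zero cell mean.

The resulting cell field $\Sigma^\varsigma[q]$ is linear in $q$ and has size $\lesssim|q|$. It vanishes off the lines and at all cuts. Its divergence is
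$$D^\varsigma\cdot\Sigma^\varsigma[q]=\sum_{a\ge1}(A_\varsigma^\dagger q)_a\,(\delta_{o_a}-\delta_{o_0}).$$
Here $A_\varsigma$ is the scalar matrix obtained from $A$ by deleting the factors $1_S$ and replacing $H_\nu$ by $i\varsigma_\nu$.

Put $\sigma=\Sigma\{Lj\}$, so that $\|\sigma\|\lesssim\|j\|$. Deleting the factors $1_S$ does not change $A^\dagger j$, and the resulting operator commutes with $L$. Hence (5) and (6) give
$$\|D\cdot\sigma\|\lesssim\|A^\dagger j\|+[j].$$
Every term of $D\cdot\sigma$ is a slow signal times a cell field of zero mean. Its wave vectors therefore satisfy $|\xi|\ge\pi/P$, and so $\|\Gamma\sigma\|\le P\|D\cdot\sigma\|$.

Outside $X$, the field $\sigma$ is nonzero only on omitted switch lines. There it equals $Lj_e$ times a profile that does not depend on $\varsigma$. Since $\|1_{S^c}Lj_e\|\le\|Lj_e-j_e\|$, we get $\|1_{X^c}\sigma\|\lesssim[j]$.

Only the battery carries flux through the planes $x_3\equiv-4$. A slow signal has the same average over any sublattice of spacing $P$ as over the whole grid. Therefore
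$$\langle\gamma^0,\sigma\rangle=P^{-2}R_0\,\langle g,j\rangle.$$
Applying (3) with $\gamma=\gamma^0$ proves (11). ∎

**Complexity.** The phase of a voxel is determined by its residue modulo $P$ and at most one membership test in a set $S$.

### 4.3. Encoding of programs

A *program* starts from the signals $\psi_0=0$ and $\psi_1=1$. It computes $\psi_2,\dots,\psi_{n_p}$ by instructions of the form
$$\psi_k=\psi_a+\psi_b,\qquad\psi_k=w\,\psi_a,\qquad\psi_k=H_\nu\psi_a,$$
where $a,b<k$ and each *multiplier* $w$ maps $\mathbb Z_N^2$ to $[-1,1]$. We abbreviate the instructions as $\psi_k=\sum_a\mathsf L_{ka}\psi_a$.

Some of the computed signals are marked as outputs, and $Y$ denotes their joint norm. Put $\omega_k=\psi_k/Y$ for the outputs. Put $\omega_k=0$ for the other signals, and for all signals if $Y=0$. Define the *adjoint signals* backwards by
$$j_k=\omega_k+\sum_{l>k}\mathsf L_{lk}^\dagger j_l\qquad(k\ge1).\tag{12}$$
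Pairing (12) with $\psi_k$ and summing over $k$ gives $\langle j_1,1\rangle=Y$.

Let $\eta\le1/2$ be a power of two with $\eta^{-2}\le N$. The program is *$\eta$-smooth* if, for a fixed absolute constant $C$, all its signals and multipliers satisfy
$$\|\psi_k\|,\ \|j_k\|\le C,\qquad[\psi_k],\ [j_k],\ \max|\partial_\nu w|\le C\eta^4 .$$

**Proposition 4.** *An $\eta$-smooth program can be converted into a network with $O(n_p\log(1/\eta))$ nodes and elements. If $W+E\le P/32$, then the associated microstructure with $\kappa=\eta^{-2}$ satisfies*
$$P^{-c_0}\,\kappa Y^2\le\bar\mu\le P^{c_0}\,(1+\kappa Y^2),\tag{13}$$
*where $c_0\ge1$ is an absolute constant.*

*Proof.* Divide $\mathbb Z_N^2$ into square tiles of side $\eta^{-2}$. Call an operator *simple* if it is a product of a bounded number of Fourier multipliers of norm $\lesssim1$ and at most one tile-wise constant function bounded by $2$. Adjoints of simple operators are simple. We claim that for a simple operator $\mathsf C$,
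$$\|f\|\lesssim1,\quad[f]\lesssim\eta^4\quad\Longrightarrow\quad\|\mathsf Cf\|\lesssim1,\quad[\mathsf Cf]\lesssim\eta.\tag{14}$$
Fourier multipliers commute with $\partial_\nu$, so only a tile-wise constant $w$ needs attention. We have
$$\partial_\nu(wf)=w(\cdot+\mathbf e_\nu)\,\partial_\nu f+(\partial_\nu w)f.$$
The factor $\partial_\nu w$ is supported on the set $\mathcal E$ of last points of the tile rows in direction $\nu$. Comparing $|f|^2$ at such a point with its average along the row gives
$$\|1_{\mathcal E}f\|^2\le\eta^2\|f\|^2+2\|f\|\,\|\partial_\nu f\|\lesssim\eta^2 .$$
This proves (14).

Each signal of the program becomes a node. We replace instruction $k$ by a block of elements and auxiliary nodes, associated with an expression
$$r_k=\psi_k-\sum_a\tilde{\mathsf L}_{ka}\psi_a,\qquad\|\tilde{\mathsf L}_{ka}-\mathsf L_{ka}\|\lesssim\eta.$$
Each block will have two properties:

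- **(i)** The auxiliary potentials can be chosen as simple operators applied to the terminal potentials, so that every row vanishes except one, which equals $\pm r_k$ or $\pm2r_k$.
- **(ii)** For all potentials, $r_k=\sum_e\mathsf C_e(A\psi)_e$, where the sum runs over the block and the $\mathsf C_e$ are simple.

*Addition.* To impose $y=x+x'$, take auxiliary potentials $p,q$ and three couplers with rows
$$x-(I-Z_1)p,\qquad x'-Z_1q,\qquad y-(I-Z_1)p-Z_1q .$$
The third row minus the first two is $y-x-x'$. The first two vanish for $p=(I-Z_1)^{-1}x$ and $q=Z_1^{-1}x'$. The norms of these inverses are at most $1$ and $1/\lambda$. This block is called an *adder*. Its terminals may coincide, or be node $0$.

*Multiplication.* Consider $y=wx$, and let $n_b=2\log_2(1/\eta)$. On each tile, evaluate $w$ at one corner to accuracy $\eta^2$ and round it to
$$\tilde w=\sum_{l=1}^{n_b}2^{-l}s_l,\qquad s_l=1_{S_l}-1_{S_l^c}.$$
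The sets $S_l$ are unions of tiles, and $\max|\tilde w-w|=O(\eta^2)$. Put $y_1=y$ and $y_{n_b+1}=0$. Use adders for the expressions
$$x+x^-,\qquad t_l-y_{l+1}-u_l,\qquad 2y_l-t_l,$$
and pairs of switches for $1_{S_l}(u_l-x)$ and $1_{S_l^c}(u_l-x^-)$.

For (i), choose $x^-=-x$, $u_l=s_lx$ and $t_l=y_{l+1}+u_l$, with $y_l=t_l/2$ for $l\ge2$. The only remaining expression is $2y_1-t_1=2(y-\tilde wx)$. Property (ii) follows from the telescoping identity
$$y-\tilde wx=\sum_l2^{-l}\Big[(2y_l-t_l)+(t_l-y_{l+1}-u_l)+1_{S_l}(u_l-x)+1_{S_l^c}(u_l-x^-)+1_{S_l^c}(x+x^-)\Big].$$

*Hilbert transform.* To impose $y=H_\nu x$, use a coupler with row $x-Z_\nu x'$. Then multiply $x'$ by the constant $-\lambda$, rounded as above to $-\tilde\lambda$. Since $Z_\nu^{-1}=-H_\nu/\lambda$,
$$y-(\tilde\lambda/\lambda)H_\nu x=(y+\tilde\lambda x')+\tilde\lambda Z_\nu^{-1}(x-Z_\nu x').$$
This gives (ii), and $x'=Z_\nu^{-1}x$ gives (i). The error is $O(\eta^2/\lambda)\lesssim\eta$.

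To complete the network, add the battery and join each output $k$ to node $0$ by the switch $(0,k;\mathbb Z_N^2)$.

For the upper bound, use the exact signals $\psi_k$ of the program and the auxiliary potentials from (i). Then $\|r_k\|\lesssim\eta$. By (14),
$$\|\psi\|\lesssim1,\qquad[\psi]\lesssim\eta,\qquad\|A\psi-g\|\lesssim\eta+Y.$$
Since $\sqrt\kappa\,\eta=1$, inequality (10) gives $\sqrt{\bar\mu}\lesssim1+\sqrt\kappa\,Y$.

For the lower bound, assign the current $j_1$ to the battery and $-\omega_k$ to the switch of output $k$. Assign $\mathsf C_e^\dagger j_k$ to each element $e$ of block $k$. For the switches within a block, we first include their factor $1_S$ in $\mathsf C_e$, which preserves (ii) and gives the required support.

By (ii), $A^\dagger j$ vanishes at the auxiliary nodes. At node $k$ it equals $j_k-\omega_k-\sum_l\tilde{\mathsf L}_{lk}^\dagger j_l$, whose norm is $\lesssim\eta$ by (12). Further, (12) and (14) give $\|j\|\lesssim1$ and $[j]\lesssim\eta$. Inequality (11) now yields $Y\lesssim\sqrt{\bar\mu/\kappa}$. ∎

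**Complexity.** Each instruction needs $O(\log(1/\eta))$ nodes and elements. A membership test in a set $S$ requires the value of one multiplier at one point.

### 4.4. Encoding of quantum circuits

Let $U$ be a circuit of $T\ge m$ gates on $m\ge2$ qubits, and put $M=2^m$ and $\Phi=\langle0|U|0\rangle$. Each gate is either a one- or two-qubit unitary with efficiently computable entries, or an *oracle gate* $|s\rangle\mapsto z(s)|s\rangle$ with $z\in\{\pm1\}^M$.

**Proposition 5.** *Fix $\epsilon_0>0$. There are $m'=m+O(\log T)$ and $T'=\operatorname{poly}(T)$, with $T'\ge T$, such that the following holds. For every integer $t\ge1$, and all powers of two $\eta\le1/2$ and $N\ge2^{m'}\eta^{-4}$, there is an $\eta$-smooth program of length $O(tT')$ with*
$$Y=|\tilde\Phi|^t\qquad\text{for some }\tilde\Phi\text{ with }|\tilde\Phi-\Phi|\le\epsilon_0 .$$

*Proof.* Let $\phi_\nu=4\pi x_\nu/N$ and $\chi_{\alpha,\beta}=\mathrm e^{i(\alpha\phi_1+\beta\phi_2)}$. We work in the space of signals of period $N/2$, which is spanned by the $\chi_{\alpha,\beta}$ with $\alpha,\beta$ taken modulo $N/2$.

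*Projectors.* Let $Q_{n_1,n_2}$ project onto the indices $0\le\alpha<2^{n_1}$ and $0\le\beta<2^{n_2}$. The operator
$$\Theta_\nu^a=\mathrm e^{i(a-1/2)\phi_\nu}\,\tfrac12(I-iH_\nu)\,\mathrm e^{-i(a-1/2)\phi_\nu}$$
retains exactly those indices in direction $\nu$ that lie in $[a,a+N/4)$ modulo $N/2$. For $n_1,n_2\le m'$, we therefore have
$$Q_{n_1,n_2}=\prod_{\nu=1,2}\Theta_\nu^0\big(I-\Theta_\nu^{2^{n_\nu}}\big).\tag{15}$$

*Two stacks.* For a position $0\le r\le m$, store qubit $l<r$ as the binary digit of weight $2^l$ in $\alpha$. Store qubit $l\ge r$ as the digit of weight $2^{m-1-l}$ in $\beta$. For every $r$, the state $|0\rangle$ is the constant signal $1$.

A *stack step* is an operator
$$\sum_{u,v}G_{uv}\,\chi_u\,Q_{n_1,n_2}\,\chi_v^* .\tag{16}$$
Here $G$ is a matrix of size at most $4\times4$ with $\|G\|\le1$. Its rows are labelled by distinct index pairs in $2^{n_1}\mathbb Z\times2^{n_2}\mathbb Z$ lying in $[0,2^{m'})^2$, and so are its columns. Distinct labels select orthogonal subspaces, so (16) is a contraction.

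A gate $G$ on qubits $r-1$ and $r$ is a stack step with $(n_1,n_2)=(r-1,m-r-1)$. The change of position from $r$ to $r-1$ is the stack step
$$\sum_{b\in\{0,1\}}\chi_{0,\,b2^{m-r}}\;Q_{r-1,\,m-r}\;\chi_{b2^{r-1},\,0}^* ,$$
and its adjoint reverses the change. Using swaps, any one- or two-qubit gate is implemented exactly by $O(m)$ stack steps.

*Oracle gates.* Move to $r=m$ and apply the inverse QFT, which consists of $O(m^2)$ one- and two-qubit gates. A state $\sum_sc_s|s\rangle$ becomes a trigonometric polynomial $p(\phi_1)$ with indices in $[0,M)$ and values
$$p(\theta_s)=\sqrt M\,c_s,\qquad\theta_s=2\pi s/M.$$
We must replace $p$ by the polynomial $p_z$ of the same type with $p_z(\theta_s)=z(s)p(\theta_s)$.

Let $J=2^{m'-m}$. Append $m'-m$ digits to $\alpha$, each by a stack step with $G=(1,1)^{\mathsf T}/\sqrt2$. This multiplies $p$ by $\Lambda(M\phi_1)$, where
$$\Lambda(\theta)=J^{-1/2}\sum_{l=0}^{J-1}\mathrm e^{il\theta},\qquad|\Lambda(\theta)|\le\frac{\pi}{\sqrt J\,|\theta|}\quad\text{for }|\theta|\le\pi.$$
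Write $\phi_1=\theta_s+\tau$ with $-\pi/M\le\tau<\pi/M$, and define the multiplier $w_z=z(s)\cos(M\tau/2)$. It is continuous and piecewise smooth in $\phi_1$, with $\max|\partial_\nu w_z|\le2\pi M/N$. Moreover,
$$\begin{aligned}(w_zp-p_z)(\theta_s+\tau)={}&z(s)\big(\cos(M\tau/2)-1\big)\,p(\theta_s+\tau)\\&+z(s)\big(p(\theta_s+\tau)-p(\theta_s)\big)+\big(p_z(\theta_s)-p_z(\theta_s+\tau)\big).\end{aligned}$$
For polynomials with indices in $[0,M)$, the root mean square over $s$ equals the norm. Translation by $\tau$ changes such a polynomial by at most $M|\tau|$ times its norm. For fixed $\tau$, the root mean square of the last display is thus at most $3M|\tau|\,\|p\|$. Multiplying by $|\Lambda(M\tau)|$ and averaging over $\tau$ gives
$$\|w_z\,p\,\Lambda-p_z\Lambda\|\le3\pi J^{-1/2}\|p\|.\tag{17}$$

Now apply the contraction $Q_{m',0}\,w_z\,Q_{m',0}$, which we also count as a step. Remove the appended digits by the adjoint stack steps, and apply the QFT. By (17), this implements the oracle gate with error at most $3\pi J^{-1/2}$.

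Choose $J$ to be the least power of two with $J\ge(3\pi T/\epsilon_0)^2$. Let $\tilde U$ be the product of all the steps, whose number is at most $T'=\operatorname{poly}(T)$. Errors add under composition of contractions, so $\tilde\Phi=\langle1,\tilde U1\rangle$ is within $\epsilon_0$ of $\Phi$. Since $Q_{0,0}$ projects onto constants and is itself a stack step,
$$(Q_{0,0}\tilde U)^t\,1=\tilde\Phi^{\,t}.\tag{18}$$

*The program.* We compute (18), storing real and imaginary parts as separate signals. In (15), $H_\nu$ acts only on odd multiples of the wave number $2\pi/N$. These exclude $0$ and $-\pi$, so there $H_\nu$ commutes with complex conjugation and acts on the two parts separately. Each step therefore takes $O(1)$ instructions. The outputs are the two parts of (18), which gives $Y=|\tilde\Phi|^t$.

The recursion (12) applies the adjoint steps, in reverse order, to a constant of modulus at most one. All steps and their adjoints are contractions with range inside that of $Q_{m',m'}$. Between steps, the forward and adjoint signals thus have norm at most $1$ and roughness $O(2^{m'}/N)$.

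Within a step, they undergo $O(1)$ additions, Hilbert transforms and multiplications by functions with $\max|\partial_\nu w|=O(2^{m'}/N)$. These operations preserve both bounds up to absolute constants. As $2^{m'}/N\le\eta^4$, the program is $\eta$-smooth. ∎

**Complexity.** The list of instructions does not depend on the oracle signs, except through the multipliers $w_z$. Any value of a multiplier can be approximated in polynomial time with at most one query to a sign.

## 5. Quantum computational homogenisation

### 5.1. Quantum solution of the unit cell problem

We first bound the total quantum cost. The method is a Chebyshev acceleration of the fixed-point iteration, in the form of the eigenstate filter of Lin and Tong [25].

**Theorem 6.** *Fix $d$. For $0<\epsilon<1$, a quantum algorithm estimates $\bar\mu$ to relative error $\epsilon$, with probability at least $2/3$, using*
$$O\big(\kappa\epsilon^{-1}\log(\kappa/\epsilon)\big)\text{ queries}\quad\text{and}\quad\kappa\epsilon^{-1}\operatorname{poly}\big(\log N,\log(\kappa/\epsilon)\big)\text{ gates}.$$

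*Proof.* Put $B=\sqrt{\mu/\kappa}\,\Gamma$ and $b=\sqrt{\mu/\kappa}\,\bar\gamma$. Let $\Pi$ be the projector onto $\ker B^\dagger$. Then (1) reads
$$\bar\mu/\kappa=\min_f\|b+Bf\|^2=\|\Pi b\|^2 .$$
The nonzero singular values of $B$ lie in $[\zeta,1]$, where $\zeta=\kappa^{-1/2}$.

Multiplication by $\sqrt{\mu/\kappa}$ is a block of a circuit that queries $\mu$, rotates a flag qubit and undoes the query. Applied to a uniform superposition with component vector $\bar\gamma$, this circuit prepares $b$ as a flagged component. To realise $\Gamma$, apply the QFT, rotate $\xi/|\xi|$ to $\mathbf e_1$, flag that component when $\xi\ne0$, and undo the rotation and the QFT. Hence $B$ is a block of a circuit with two queries.

With $\mathrm T_l$ the Chebyshev polynomial, let
$$p(x)=\mathrm T_l\Big(\frac{1+\zeta^2-2x^2}{1-\zeta^2}\Big)\Big/\,\mathrm T_l\Big(\frac{1+\zeta^2}{1-\zeta^2}\Big).$$
This polynomial is even, has $p(0)=1$, and is bounded by $1$ on $[-1,1]$. The denominator is at least $\frac12\big(\frac{1+\zeta}{1-\zeta}\big)^l$, so $|p|\le2\mathrm e^{-2l\zeta}$ on $[\zeta,1]$. For some $l=O(\sqrt\kappa\log(\kappa/\epsilon))$, we therefore have
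$$\|p(\sqrt{BB^\dagger})-\Pi\|\le\epsilon\zeta/6.$$
By (R1) and (R2), $O(1/(\epsilon\zeta))$ applications of this filter give an estimate of $\|\Pi b\|$ with error at most $\epsilon\zeta/3$. Since $\|\Pi b\|\ge\zeta$, squaring and multiplying by $\kappa$ gives $\bar\mu$ to relative error $\epsilon$.

The rotations are implemented by reversible arithmetic, accurately enough that the total operator error is at most $1/20$. This costs $\operatorname{poly}(\log N,\log(\kappa/\epsilon))$ gates per query and leaves a success probability of at least $8/\pi^2-1/10>2/3$. ∎

### 5.2. Classical hardness of the unit cell problem

**Theorem 7.** *Consider problem (1) for two-phase microstructures with $d=3$ and $\bar\gamma=\mathbf e_3$.*

*(a) Given a Boolean circuit for $1_X$, a contrast $\kappa\le\log_2N$ and a threshold $\theta$, deciding whether $\bar\mu\le\theta$ or $\bar\mu\ge2\theta$ is BQP-complete under classical polynomial-time reductions.*

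*(b) For every $\delta>0$ there is a constant $c_\delta$ with the following property. For all sufficiently large $N=2^n$, there is a contrast $\kappa\le(\log N)^{c_\delta}$ at which every classical randomised algorithm that estimates $\bar\mu$ to relative error $1/4$, with probability at least $2/3$, makes at least $N^{1-\delta}$ queries in the worst case. The algorithm of Theorem 6 solves the same task with $\operatorname{polylog}N$ gates and queries.*

*Proof.* We first give a reduction that serves both parts. Fix $\Phi_0\in(0,1]$. Let $U$ be a circuit as in Section 4.4, with the promise that $|\Phi|\ge\Phi_0$ or $|\Phi|\le\Phi_0/2$. Padding with identity gates, we may assume that $T$ is large.

Take $m'$ and $T'$ from Proposition 5 with $\epsilon_0=\Phi_0/10$. Choose the remaining parameters in the following order:

1. $P$ is the least power of two with $P\ge T'^2$.
2. $t$ is the least integer with $(3/2)^{2t}\ge16P^{2c_0}$.
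3. $\eta$ is the power of two with $(0.6\Phi_0)^t\le\eta<2(0.6\Phi_0)^t$, and $\kappa=\eta^{-2}$.
4. $N$ is any power of two with $N\ge N_0:=2^{m'}\eta^{-4}$.

Then $t$ and $\log(1/\eta)$ are $O(\log P)$, and $P\le1/\eta\le N$. In particular,
$$\kappa\le\operatorname{poly}(T),\qquad N_0\le2^m\operatorname{poly}(T).\tag{19}$$
Propositions 5 and 4 give a network with $O(T'\log^2P)$ nodes and elements. For large $T$ this is at most $P/32$, so (13) applies.

Set $\theta=2P^{c_0}$. If $|\Phi|\le\Phi_0/2$, then $Y\le(0.6\Phi_0)^t\le\eta$, and
$$\bar\mu\le P^{c_0}(1+\kappa\eta^2)=\theta.$$
If $|\Phi|\ge\Phi_0$, then $Y\ge(0.9\Phi_0)^t>(3/2)^t\eta/2$, and
$$\bar\mu\ge\tfrac14P^{-c_0}(3/2)^{2t}\ge2\theta.$$
An estimate with relative error $1/4$ distinguishes these two cases. By the complexity statements in Section 4, the phase of any voxel can be computed in time $\operatorname{poly}(T,\log N)$, with at most one query to an oracle sign.

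*(a)* Membership in BQP follows from Theorem 6, with each query replaced by a reversible evaluation of the given circuit.

For hardness, take a quantum circuit that accepts with probability at least $2/3$ or at most $1/3$. Run it, copy its output bit to a fresh qubit, undo it, and flip the fresh qubit. The amplitude $\Phi$ of the resulting circuit equals the acceptance probability. Apply the reduction with $\Phi_0=2/3$ and $\log_2N=\max(\kappa,\log_2N_0)$. By (19), $\log_2N$ is polynomial in $T$, so the Boolean circuit for $1_X$ can be constructed in polynomial time.

*(b)* Fix an integer $k\ge2$ with $1/k<\delta$. Apply the reduction to the circuit in (R3), with $\Phi_0=2^{-5k}$ and $T=O(m)$. By (19), $N_0\le2^mm^{c_1}$ and $\kappa\le m^{c_1}$ for large $m$, with $c_1$ depending only on $k$.

Given $N=2^n$, choose $m=n-\lceil c_1\log_2n\rceil$. Then $N\ge N_0$ and $M\ge N/(2n^{c_1})$. The parameters $\kappa$ and $\theta$ do not depend on the signs, and each voxel query can be answered by at most one sign query. Hence (R3) gives the lower bound
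$$\Omega\big((M/\log M)^{1-1/k}\big),$$
which exceeds $N^{1-\delta}$ for large $N$. ∎

## 6. Summary and concluding remarks

For the three-dimensional Fourier-discretised RVE problem, the exponential acceleration proposed in [1] holds against all classical algorithms. It does so for a single scalar output and with measurement included. When the microstructure is available only through queries, the separation is unconditional. When it is given by a Boolean circuit, a classical solver running in time polynomial in the size of that circuit and in $\log N$ would simulate every efficient quantum computation. This applies equally to sampling methods and to compressed tensor formats.

The scope of the result is limited in three ways. First, it is a worst-case, asymptotic statement about the discrete problem (1). The hard microstructures are one voxel thick and exploit the jump of the spectral derivative at the Nyquist frequency. The theorem therefore does not assert hardness of the continuum problem, of well-resolved microstructures, or of other discretisations, including other conventions for the Nyquist modes. Second, the contrast grows polylogarithmically with $N$, and we have not optimised its exponent. Third, the construction uses the third dimension to route lines past one another. Whether the planar problem considered in [1, 3] is also BQP-complete remains open, as does the optimal exponent between $N^{1-\delta}$ and the $N^3$ voxels of the grid.
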